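\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ob}{OB}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex, convex and geodesic open books]{Complex, convex and geodesic open books\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
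Let $M$ be a closed manifold of dimension $n\ge2$, equipped with a Morse function and a Morse--Smale gradient. We associate to these data a complex, a convex and a geodesic open book on the unit cotangent bundle of $M$, and we show that the three are isotopic. This extends a theorem of Dehornoy and Ozbagci from oriented surfaces to all dimensions, and the metric is now constructed rather than assumed. It is a reversible Finsler metric in general, and it can be chosen Riemannian if $n\le3$. In particular, every closed manifold has a Finsler metric, and every closed $3$-manifold has a Riemannian metric, whose geodesic flow admits a global hypersurface of section. We also give two obstructions which are absent for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge 2$, orientable or not, and let $T_0^*M$ be the complement of the zero section in $T^*M$. The bundle of cooriented hyperplanes $V(M)=T_0^*M/\R_{>0}$ carries the canonical contact structure $\xi$, which is the kernel of the Liouville form $\lambda=p\,dq$. Any metric identifies $V(M)$ with the unit cotangent bundle.

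A \emph{Morse--Smale pair} $(f,X)$ consists of a Morse function $f:M\to\R$ and a vector field $X$ such that $Xf>0$ away from the critical points, all stable and unstable manifolds of $X$ are transverse, and each critical point $o$ is the center of a chart in which
\begin{equation}\label{eq:chart}
f=f(o)+\tfrac12\sum_j\mu_jq_j^2,\qquad X=\sum_j\mu_jq_j\del_{q_j}.
\end{equation}
Every Morse function belongs to such a pair, and the $\mu_j$ can be taken pairwise distinct~\cite{Sm}. The flow of $X$ lifts to $T^*M$ and to $V(M)$, where we denote its generators by $\tX$ and $\hX$. The field $\tX$ is Hamiltonian for the function
\[
g(q,p)=p(X(q)),
\]
and $C=\{g=0\}\subset V(M)$ is the \emph{characteristic hypersurface} of the contact field $\hX$.

A smooth map $\Phi:V(M)\to\C$ \emph{defines an open book} if zero is a regular value of $\im(e^{-i\theta}\Phi)$ for every $\theta$. The binding is then $B=\Phi^{-1}(0)$, the fibration is $\arg\Phi$, and the pages are the closures of its fibers. Every open book arises in this way. Multiplying $\Phi$ by a positive function changes nothing, so we may also use homogeneous functions on $T_0^*M$. An \emph{isotopy} of open books is an ambient isotopy carrying one binding and fibration to the other.

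We describe a \emph{Finsler metric} by its Hamiltonian $H:T_0^*M\to\R$, which is smooth, homogeneous of degree two, and has positive definite Hessian on the fibers. The metric is \emph{reversible} if $H$ is even and \emph{Riemannian} if $H$ is quadratic. Its geodesic flow is the Hamiltonian flow on $\{H=\frac12\}\cong V(M)$, that is, the Reeb flow of $\lambda$.

We say that this flow is \emph{adapted} to the open book defined by $\Phi$ if it is tangent to $B$, if $B$ is a contact submanifold on whose normal bundle $\Phi$ induces the symplectic orientation, and if the derivative of $\arg\Phi$ along the flow is bounded below by a positive constant. In this case the open book supports $\xi$. Moreover each page is a \emph{Birkhoff section}, or global hypersurface of section: its boundary is invariant, its interior is transverse to the flow, and it meets every orbit in bounded time.

Finally, a Riemannian metric is \emph{$X$-convex} if $\tX^2|p|>0$ on $T_0^*M$ and the metric is Euclidean near each critical point in the chart~\eqref{eq:chart}.

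\begin{theorem}\label{thm:main}
Let $(f,X)$ be a Morse--Smale pair on a closed manifold $M$ of dimension $n\ge2$. Then the open books on $V(M)$ described in {\rm(1)--(3)} below exist, and they all belong to one isotopy class, which supports $\xi$.

\smallskip
{\rm (1) (Complex)} There are $X$-convex metrics. For each of them, the map
\[
f_\C=f-ig+\tfrac14\tX|p|^2:\ T^*M\to\C
\]
restricts to a Lefschetz fibration on a copy of the disk cotangent bundle $DT^*M$, whose critical points are those of $f$. The induced open book is defined by the restriction of $f_\C$ to $\{|p|=R\}$, for $R$ large.

\smallskip
{\rm (2) (Convex)} Suppose that the $\mu_j$ are pairwise distinct at each critical point. Then $\hX$ is gradient-like for some Morse functions $F:V(M)\to\R$ which are negative at their critical points of index less than $n$ and positive at the others. Each such $F$ has a Giroux open book (Definition~\ref{def:giroux}), in which $C\cup F^{-1}(0)$ is the union of four pages.

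\smallskip
{\rm (3) (Geodesic)} There is a reversible Finsler metric whose geodesic flow is adapted to the open book $\ob(\tX|p|)$ of Proposition~\ref{prop:criterion}, where $|p|$ is any given $X$-convex metric. In particular, $C$ is the union of two Birkhoff sections.
\end{theorem}

Dehornoy and Ozbagci \cite[Theorem 1.1]{DO} proved the equivalence of three such constructions when $M$ is an oriented surface and $f$ is adapted to an admissible divide. For the geodesic construction they assume that a metric is given for which the divide is convex. In their setting all saddles lie on one level, so the transversality condition is automatic. Since construction (2) is common to both statements, our isotopy class is then theirs.

The proof in \cite{DO} uses the fact that an open book on a $3$-manifold is determined by one page. We replace this fact by a convexity argument, which is valid in all dimensions. An \emph{escape function} is a smooth function $u:T_0^*M\to\R$, homogeneous of degree one, such that $\tX u>0$.

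\begin{proposition}\label{prop:criterion}
For every escape function $u$, the map $u-ig$ defines an open book $\ob(u)$. If $u'$ is homogeneous of degree one, $\tX u'\ge0$, and $u'-ig$ defines an open book, then this open book is isotopic to $\ob(u)$.
\end{proposition}

In low dimensions, Riemannian metrics suffice.

\begin{theorem}\label{thm:riem}
If $n=2$, the metric in Theorem~\ref{thm:main}\,{\rm(3)} can be chosen Riemannian. If $n=3$, there is a Riemannian metric whose geodesic flow is adapted to an open book in the isotopy class of Theorem~\ref{thm:main}.
\end{theorem}

\begin{corollary}
Every closed manifold of dimension at least two has a reversible Finsler metric, and every closed $3$-manifold has a Riemannian metric, whose geodesic flow admits a global hypersurface of section.
\end{corollary}

The next result explains the form of these statements. Its first part shows that Theorem~\ref{thm:main}\,(3) is false in general for Riemannian metrics, so the isotopy in Theorem~\ref{thm:riem} is needed. Its second part shows that negatively curved metrics, which are the main examples for surfaces, can never be used in higher dimensions.

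\begin{theorem}\label{thm:obstr}
{\rm(a)} Let $M$ be an orientable $3$-manifold of Heegaard genus at least two. For any Morse--Smale pair and any escape function $u$, no Riemannian geodesic flow is adapted to $\ob(u)$.

{\rm(b)} If $n\ge3$, an Anosov geodesic flow is not adapted to any open book.
\end{theorem}

\begin{remark}
We leave two questions open. We do not know whether the second statement of Theorem~\ref{thm:riem} holds for $n\ge4$. Also, for $n\ge3$, we do not know whether every open book which has an adapted geodesic flow, and in which $C$ is the union of two pages, lies in the class of Theorem~\ref{thm:main}.
\end{remark}

\subsection{The three constructions in earlier work}
Sections for geodesic flows on surfaces go back to Birkhoff \cite{B} and Fried \cite{F}; see \cite{CD,CKMS,AM} for recent existence and classification results. In higher dimensions the boundary of a section is an invariant submanifold of dimension at least three, which does not persist under perturbation, and few examples are known. Moreno and van Koert \cite{MvK} found one in the spatial restricted three-body problem. Cho and Lee \cite{CL} treated geodesic flows on positively curved hypersurfaces of Euclidean space with a local reflection symmetry. Both works obtain the boundary from a symmetry. Our construction uses no symmetry and imposes no condition on the topology of $M$.

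Construction (2) is due to Giroux \cite{G1,G2}, and the complexification of a Morse function on a surface is due to A'Campo \cite{AC} and Ishikawa \cite{I}. After work of Johns \cite{J}, Giroux \cite{G3} extended Morse functions with a Morse--Smale gradient to Lefschetz fibrations on $T^*M$ in all dimensions, as fillings of his open books. The equivalence of (1) and (2) should therefore be credited essentially to him. Near infinity the real part of his fibration is an escape function, so Proposition~\ref{prop:criterion} applies to it as well, up to complex conjugation. What we add in (1) is a formula which is quadratic on the fibers, like that of A'Campo. The main new results are item (3) and Theorems~\ref{thm:riem} and~\ref{thm:obstr}\,(a).

Several of our tools come from other subjects. Escape functions for Morse--Smale gradients appear in the work of Dang and Rivi\`ere \cite{DR}. Section~\ref{sec:metrics} adapts Ma\~n\'e's description of transversality by unbounded orbits \cite{Ma} and the Lyapunov quadratic forms of Lewowicz \cite{L}. The formal part of Lemma~\ref{lem:local} is the usual expansion of an elliptic slow manifold (see \cite{GL}). Theorem~\ref{thm:obstr}\,(a) is in the spirit of Kolokoltsov's argument on polynomial integrals \cite{K}, and part (b) is an application of Schwartzman's asymptotic cycles \cite{Sc}.

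\medskip
\noindent{\bf Outline of the paper:} We construct $X$-convex metrics in Section~\ref{sec:metrics}. The three constructions are carried out in Sections~\ref{sec:complex} to~\ref{sec:geodesic} and compared in Section~\ref{sec:equiv}. Theorems~\ref{thm:riem} and~\ref{thm:obstr} are proved in Sections~\ref{sec:riem} and~\ref{sec:obstr}, respectively.

\section{Escape functions and convex metrics}\label{sec:metrics}

We write $\{A,A'\}=\del_pA\cdot\del_qA'-\del_qA\cdot\del_pA'$ for the derivative of $A'$ along the Hamiltonian field of $A$. Thus $\tX A=\{g,A\}$, and $\tX g=0$. Let $\varphi_t$ and $\widetilde\varphi_t$ be the flows of $X$ and $\tX$.

\begin{lemma}\label{lem:ob}
If $u$ is an escape function, then $u-ig$ defines an open book.
\end{lemma}

\begin{proof}
We have $\im(e^{-i\theta}(u-ig))=-u\sin\theta-g\cos\theta$. If $\sin\theta\ne0$, the derivative of this function along $\tX$ does not vanish. If $\sin\theta=0$, we use that $dg\ne0$ on $T_0^*M$, because the zeros of $X$ are nondegenerate.
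\end{proof}

\begin{lemma}\label{lem:bounded}
If the forward (resp.\ backward) orbit of $p\in T_q^*M$ is bounded, then $p$ annihilates the tangent space of the stable (resp.\ unstable) manifold through $q$. Hence no nonzero covector has a bounded orbit.
\end{lemma}

\begin{proof}
If $v$ is tangent to the stable manifold, then $d\varphi_t v\to0$ as $t\to+\infty$. So the constant $p(v)=(\widetilde\varphi_tp)(d\varphi_tv)$ is zero. The backward case is the same, and the last statement follows from transversality.
\end{proof}

\begin{proposition}\label{prop:metric}
Every Morse--Smale pair admits an $X$-convex metric.
\end{proposition}

\begin{proof}
For a positive definite quadratic function $Q$ on $T^*M$, set
\[
\mathcal D(Q)=\tX^2Q-\frac{(\tX Q)^2}{2Q}=2\sqrt Q\;\tX^2\sqrt Q .
\]
We look for $Q$ with $\mathcal D(Q)>0$. Fix an auxiliary metric and let $m_p(t)=\|\widetilde\varphi_tp\|^2$. By Lemma~\ref{lem:bounded} and compactness, there is $T_0$ such that every $p\ne0$ satisfies $m_p(t)>2m_p(0)$ for some $|t|\le T_0$. Iterating, we find $t_j$ with $|t_j|\le jT_0$ and $m_p(t_j)>2^jm_p(0)$. There is also a constant $\kappa>0$, independent of $p$ and $j$, such that $m_p(t)\ge\kappa\, m_p(t_j)$ for $|t-t_j|\le1$. Taking $T=jT_0+2$ with $j$ large, we obtain
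\[
I(p):=\int_{-T}^T(T-|t|)\,m_p(t)\,dt\ \ge\ 2^{j+1}\kappa\, m_p(0)\ >\ 4T^2m_p(0)
\]
for all $p\neq0$. Now define
\[
Q(p)=\int_{-T}^T(T-|t|)^3\,m_p(t)\,dt .
\]
Integration by parts gives $\tX^2Q=6I-6T^2m_p(0)$ and $|\tX Q|\le3\int(T-|t|)^2m_p\,dt$. By the Cauchy--Schwarz inequality, $(\tX Q)^2\le9QI$. Hence $\mathcal D(Q)\ge\frac32I-6T^2m_p(0)>0$.

It remains to make $Q$ Euclidean near each critical point. In the chart~\eqref{eq:chart} we have $\tX=\sum\mu_j(q_j\del_{q_j}-p_j\del_{p_j})$, so $Q_1=\sum p_j^2$ satisfies $\mathcal D(Q_1)\ge2\sum\mu_j^2p_j^2$. Let $\chi=\chi_0(\log|q|/\log\delta)$, where $\chi_0:\R\to[0,1]$ is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. As $X$ is linear, $X\log|q|$ and $X^2\log|q|$ are bounded. Hence $X\chi$ and $X^2\chi$ tend uniformly to zero with $\delta$. Since $\mathcal D$ is a concave function of $(Q,\tX Q,\tX^2Q)$,
\[
\mathcal D\big((1-\chi)Q+\chi Q_1\big)\ge(1-\chi)\mathcal D(Q)+\chi\mathcal D(Q_1)-o(1)\|p\|^2 ,
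\]
which is positive for small $\delta$.
\end{proof}

\begin{remark}
Transversality is necessary, as Giroux observed in his setting \cite{G3}. If it fails, some nonzero covector is conormal to both a stable and an unstable manifold. Its orbit tends to the zero section at both ends, so no escape function exists.
\end{remark}

From now on we fix an $X$-convex metric and use the notation
\begin{equation}\label{eq:notation}
N=|p|,\quad E=\tfrac12N^2,\quad u=\tX N,\quad a=\tX E=Nu,\quad b=\tX a,\quad c=\{E,a\}.
\end{equation}
The function $u$ is an escape function, and the binding of $\ob(u)$ is $B=\{g=a=0\}$. On the fibers, $a$ and $b$ are quadratic and $c$ is cubic. The form $b=u^2+N\tX u$ is positive definite. Near a critical point we have $a=-\sum\mu_jp_j^2$ and $c=0$.

\section{Complexification of a Morse function on a manifold}\label{sec:complex}

In this notation, $f_\C=f+\frac12a-ig$. If $X$ happens to be the gradient of $f$ for the metric, then $a=-\operatorname{Hess}f$. In that case $f_\C$ is the complex conjugate of the map of A'Campo and Ishikawa \cite[Section~2]{DO}, without the cut-off function.

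\begin{proposition}\label{prop:complex}
Let $D\subset\C$ be a closed disk centered at $0$ whose interior contains the critical values of $f$, and let $R$ be large.
\begin{enumerate}
\item[(i)] The critical points of $f_\C$ are those of $f$, and they are of complex Morse type. Away from them the fibers are symplectic.
\item[(ii)] On $\{N=R\}$ we have $f_\C=u_R-ig$ for an escape function $u_R$.
\item[(iii)] On $W=\{N\le R\}\cap f_\C^{-1}(D)$, the map $f_\C$ is a Lefschetz fibration over $D$. After rounding corners, $W$ is diffeomorphic to $DT^*M$, and the boundary open book is $\ob(u_R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bracket $\{\re f_\C,\im f_\C\}=Xf+\frac12b$ is positive, except at the critical points of $f$ in the zero section. Near such a point $o$ we have $f_\C=f(o)+\frac12\sum\mu_jz_j^2$, and the coordinates $z_j=q_j-ip_j$ are compatible with $d\lambda$.

(ii) Take $u_R=\frac R2\big(u+2Nf/R^2\big)$. It satisfies $\tX u_R>0$ for large $R$.

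(iii) Suppose that $N(p)=1$ and $f_\C(q,Rp)\in D$. Then $u(p)$ and $g(p)$ are $O(1/R)$, so $p$ is close to $B$. There $(u,g)$ is a submersion on $\{N=1\}$, and so is its small perturbation $(\frac2Ru_R,g)$. Hence $f_\C$ is a submersion on $W\cap\{N=R\}$, and $f_\C|_W$ is a Lefschetz fibration.

Away from the critical points, consider the vector field
\[
v=p\,\del_p+\frac{f-a/2}{Xf+b/2}\,\tX .
\]
It satisfies $vf_\C=f_\C$. On $\{N=R\}$ we have $vE=N^2-a^2/b+O(1)$, which is positive for large $R$ because $b>u^2=a^2/N^2$. Thus the flow of $v$ preserves $\arg f_\C$, increases $|f_\C|$ exponentially, and leaves $\{N\le R\}$ transversally. The closure of $\{N\le R\}\setminus W$ is therefore swept out by orbit segments which join $W\cap f_\C^{-1}(\del D)$ to $\{N=R\}$. Sliding along them gives the required identifications.
\end{proof}

\section{Convex Morse functions and Giroux open books}\label{sec:convex}

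In this section the $\mu_j$ are pairwise distinct at each critical point. Giroux \cite[Exemple I.4.8]{G1} showed that $\hX$ is then gradient-like for a Morse function $f_\xi:V(M)\to\R$; see also \cite[Section 3.1]{DO}. For $n\ge3$ this function need not separate the critical points of low and high index, and we first correct this.

Consider a critical point of $f$ of index $k$, with $\mu_1<\dots<\mu_n$. The zeros of $\hX$ above it are the covectors $\pm dq_j$. At $\pm dq_j$ the eigenvalues of $\hX$ are the $\mu_i$ and the $\mu_j-\mu_i$ for $i\ne j$. So the index is $k+n-j$, which is at least $n$ exactly when $\mu_j<0$. Also $u/N=-\mu_j$ at this point. Therefore
\begin{equation}\label{eq:sign}
u<0\text{ at the zeros of $\hX$ of index }<n,\qquad u>0\text{ at the other zeros.}
\end{equation}

We call a Morse function $F$ \emph{split} if $\hX$ is gradient-like for $F$, and $F$ has the same sign as $u$ at each critical point. For instance, an ordered Morse function for which $\hX$ is gradient-like becomes split after adding a constant. In Giroux's construction, the binding cuts each of $C$ and $F^{-1}(0)$ into two pages, and the other pages are obtained by pushing the two halves of $F^{-1}(0)$ along $\hX$. We record these properties as a definition.

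\begin{definition}\label{def:giroux}
A \emph{Giroux open book} of a split function $F$ is an open book defined by a map whose real and imaginary parts are positive multiples of $F$ and $-g$, and such that $\hX$ is transverse to the interior of each page not contained in $C$.
\end{definition}

\begin{proposition}\label{prop:convex}
Split functions exist, and each of them has a Giroux open book. Every Giroux open book is defined by a map $u'-ig$, where $u'$ is homogeneous of degree one and $\tX u'\ge0$.
\end{proposition}

\begin{proof}
We have $\hX(u/N)>0$ where $u=0$, and hence where $|u/N|\le\delta$ for some $\delta>0$. Let $\psi$ be a nondecreasing function equal to $-1$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. By~\eqref{eq:sign}, $f_\xi+\kappa\,\psi(u/N)$ is split for large $\kappa$.

Let $F$ be any split function, and set $u_F=N\sinh(\kappa F)$. Then
\[
\tX u_F=N\cosh(\kappa F)\big(\kappa\,\hX F+\tanh(\kappa F)\,u/N\big).
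\]
On a fixed neighborhood of the zeros of $\hX$, the first term in parentheses is nonnegative and the second is positive. Outside this neighborhood the first term dominates for large $\kappa$. So $u_F$ is an escape function. Since
\[
\tX\arg(u_F-ig)=\frac{g\,\tX u_F}{u_F^2+g^2},
\]
$\ob(u_F)$ is a Giroux open book of $F$.

Conversely, a Giroux open book is defined by some $u'-ig$, where $u'$ is homogeneous of degree one and is a positive multiple of $F$. By the same formula, transversality means that $\tX u'\ne0$ where $g\ne0$. On $F^{-1}(0)$ we have $\tX u'>0$. Each component of $\{g\ne0\}$ fibers over an open half circle, so it meets $F^{-1}(0)$. Hence $\tX u'>0$ on the dense set $\{g\ne0\}$.
\end{proof}

\section{Geodesic flows and Birkhoff sections}\label{sec:geodesic}

The idea is to add $g^2/2\e$ to $E$, which makes the orbits of $X$ very short. The pair $(u,g)$ then behaves like a fast harmonic oscillator, provided that its zero set is invariant. The next lemma makes this precise. We allow the zero set to move with $\e$, as this is needed in Section~\ref{sec:riem}.

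\begin{lemma}\label{lem:rotation}
Let $E_\e$, $u_\e$, $g_\e$ be functions on $T_0^*M$, homogeneous of degrees $2$, $1$, $1$, which depend smoothly on $\e\in[0,\e_0]$. Suppose that $u_0=u$, $g_0=g$, and $E_0=E+gk$ for some smooth function $k$. Suppose also that, for $\e>0$,
\[
H_\e=E_\e+\frac{g^2}{2\e}
\]
is a Finsler metric whose geodesic flow is tangent to $B_\e=\{u_\e=g_\e=0\}$. Then, for small $\e>0$, the map $u_\e-ig_\e$ defines an open book to which this flow is adapted.
\end{lemma}

\begin{proof}
Defining an open book is a $C^1$-open condition. For small $\e$ we also have $\{g_\e,u_\e\}>0$, so $B_\e$ is a contact submanifold with the required normal orientation. It remains to estimate the derivative of the argument. We work on $\{N=1\}$, write a dot for $\{H_\e,\cdot\}$, and set $\rho=|u_\e|+|g_\e|$.

Let $P$ be a smooth function of $(p,\e)$ which vanishes for $\e=0$, and on $B_\e$ for each $\e>0$. Then $P/\e$ is smooth and vanishes on the regular level $\{u_\e=g_\e=0\}$, so $P=O(\e\rho)$. We apply this remark twice. Write $g_\e=g+\e y_\e$. The functions
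\[
\dot g_\e=\{E_\e,g_\e\}+g\,\tX y_\e,\qquad \e\dot u_\e=\e\{E_\e,u_\e\}+g\,\tX u_\e
\]
are smooth up to $\e=0$ and vanish on $B_\e$. At $\e=0$ they equal $-u+g\,\tX(y_0-k)$ and $g\,\tX u$. Therefore
\[
\dot g_\e=-u_\e+g_\e\tX(y_0-k)+O(\e\rho),\qquad \dot u_\e=\frac{\tX u}{\e}\,g_\e+O(\rho).
\]
Since $\tX u$ has a positive lower bound, we get for small $\e$
\[
g_\e\dot u_\e-u_\e\dot g_\e=u_\e^2+\frac{\tX u}{\e}\,g_\e^2+O(\rho|g_\e|)+O(\e\rho^2)\ \ge\ \tfrac12(u_\e^2+g_\e^2).
\]
By homogeneity, the derivative of $\arg(u_\e-ig_\e)$ is at least $N/2$. This has a positive lower bound on $\{H_\e=\frac12\}$.
\end{proof}

\begin{proposition}\label{prop:geodesic}
There is a reversible Finsler metric whose geodesic flow is adapted to $\ob(u)$. If $n=2$, it can be chosen Riemannian.
\end{proposition}

\begin{proof}
The function $k_0=-c/b$ is smooth on $T_0^*M$, odd, and homogeneous of degree one. Let $k$ be any function with these properties which equals $k_0$ on $B$, and set
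\begin{equation}\label{eq:H}
H_\e=E+gk+\frac{g^2}{2\e}.
\end{equation}
On $B=\{g=a=0\}$ we have
\[
\{H_\e,g\}=-a-g\,\tX k=0,\qquad \{H_\e,a\}=c+kb+g\big(\{k,a\}+b/\e\big)=0 .
\]
So $B$ is invariant. By Lemma~\ref{lem:rotation}, with $u_\e=u$ and $g_\e=g$, it suffices to choose $k$ so that $H_\e$ is a Finsler metric for small $\e$. By compactness, this holds as soon as the fiberwise Hessian of $E+gk$ is everywhere positive definite on the kernel of the linear form $g$.

Take $k=k_0\,\chi(g/\delta N)$, where $\chi$ is even, equals $1$ near $0$, and is supported in $[-1,1]$. Along a line in a fiber which is parallel to $\ker g$, the quantity $g/\delta$ is constant, and $|g/\delta|\le N$ on the support of $k$. So the second derivative of $k$ along such a line is bounded on $\{N=1\}$, independently of $\delta$. The second derivative of $gk$ is thus $O(\delta)$, and a small $\delta$ gives the required positivity.

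Suppose that $n=2$. Away from the critical points of $f$, the kernel of $g$ is a line bundle, and the odd homogeneous function $k_0$ is linear on it. Near the critical points $k_0=0$. Hence we can choose $k$ linear on the fibers. Then $H_\e$ is quadratic, and $E+gk=E$ on $\ker g$.
\end{proof}

\begin{remark}
The ratio of the metric~\eqref{eq:H} to the Riemannian metric $E+g^2/2\e$ is $1+O(\sqrt\e)$, since $gk=O(N|g|)$. So the Finsler metric can be chosen bi-Lipschitz to a Riemannian one, with constant arbitrarily close to $1$.
\end{remark}

\section{Equivalence of the three open books}\label{sec:equiv}

\begin{lemma}\label{lem:isotopy}
If $(\Phi_s)_{s\in[0,1]}$ is a smooth family of maps, each of which defines an open book, then these open books are isotopic.
\end{lemma}

\begin{proof}
On $V(M)\times[0,1]$ we look for a vector field $\del_s+v$, with $v$ tangent to $V(M)$, along which the derivative of $\Phi$ is a smooth real multiple of $\Phi$. Near the zero set, $\Phi_s$ is a submersion, so we can make this derivative vanish. Away from the zero set, $\arg\Phi_s$ is a submersion, so we can make the derivative of $\arg\Phi$ vanish. A partition of unity glues these choices. The resulting flow carries $\Phi_0$ to a positive multiple of $\Phi_s$.
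\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The first statement is Lemma~\ref{lem:ob}. For $0<s\le1$, the function $(1-s)u'+su$ is an escape function. So $(1-s)u'+su-ig$ defines an open book for every $s\in[0,1]$, and Lemma~\ref{lem:isotopy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The open books exist by Propositions~\ref{prop:metric}, \ref{prop:complex}, \ref{prop:convex} and~\ref{prop:geodesic}. These results also show that each of them is defined by a map $u'-ig$ with $\tX u'\ge0$. By Proposition~\ref{prop:criterion} they are all isotopic, whatever auxiliary choices were made. The open book in (3) supports $\xi$, because a Reeb flow is adapted to it.
\end{proof}

\section{Riemannian metrics on $3$-manifolds}\label{sec:riem}

The case $n=2$ of Theorem~\ref{thm:riem} is contained in Proposition~\ref{prop:geodesic}, so we assume that $n=3$. We would like the function $k$ in~\eqref{eq:H} to be linear on the fibers. Over most regular points of $f$, the binding $B$ consists of at most two lines in the plane $\ker g$, and a linear function can be prescribed on them. The exceptions form the set
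\[
Z=\{q\in M:\ X(q)\ne0,\ a\text{ vanishes identically on }\ker g\subset T_q^*M\}.
\]
Near $Z$ we will leave the Hamiltonian $H^0_\e=E+g^2/2\e$ as it is and move the binding instead.

We may assume that $Z$ is finite. Indeed, near a critical point $a$ is nondegenerate, so it vanishes on no plane, and this persists under small perturbations. Elsewhere, $Z$ is the zero set of a section of a bundle of rank three. In a flow box where $X=\del_t$ we have $a=\del_tE$, so the value of $a$ at a point can be changed arbitrarily by a local variation of $E$. By the transversality theorem, a small perturbation of $E$ away from the critical points makes the section transverse to zero. The metric remains $X$-convex.

\begin{definition}
A \emph{deformation} of $B$ over an open set $U\subset M$ is a closed submanifold $\cB\subset V(U)\times[0,\e_0)$, transverse to the slices, whose slices $B_\e$ satisfy $B_0=B\cap V(U)$. It is \emph{symmetric} if it is invariant under $p\mapsto-p$.
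\end{definition}

We allow ourselves to replace $U$ by a relatively compact open subset and to decrease $\e_0$. After such a shrinking, $B_\e$ is a graph over part of $B$ in a fixed tubular neighborhood.

\subsection{Invariant deformations near the exceptional points}

\begin{lemma}\label{lem:local}
Over some neighborhood of each $z\in Z$, there is a symmetric deformation of $B$ such that the Hamiltonian field of $H_\e^0$ is tangent to $B_\e$ for all $\e>0$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Take coordinates $(t,x)\in\R\times\C$ centered at $z$ with $X=\del_t$, and dual coordinates $(\tau,\eta)$, so that $g=\tau$. Over $z$, the binding is the whole circle $\{\tau=0\}$. Since $\del_ta=b>0$, near this circle it has the form $\{\tau=0,\ t=t_0(x,\eta)\}$. Write
\[
\eta=|\eta|e^{i\theta},\quad x=(s+ih)e^{i\theta},\quad y=(h,\theta),\quad r=t-t_0,\quad \sigma=\tau/|\eta|.
\]
Then $(s,y,r,\sigma)$ are coordinates on $V(M)$ near the circle, and $B=\{r=\sigma=0\}$. The term $\tau^2/2\e$ contributes only to $\dot t$. On the circle, $\dot s=2E/|\eta|>0$, so we can use $s$ as time. Since $\dot\tau=-a$, the equations of motion take the form
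\begin{equation}\label{eq:ode}
y'=A_0,\qquad \e r'=A_1\sigma+\e A_2,\qquad \sigma'=-A_3r+A_4\sigma .
\end{equation}
Here the $A_i$ are smooth functions of $(s,y,r,\sigma)$ which do not depend on $\e$, and $A_1,A_3>0$.

\emph{A formal solution.} A graph over the variables $(s,y)$ is invariant if and only if it satisfies the last two equations of~\eqref{eq:ode}, with the prime replaced by $\del_s+A_0\cdot\del_y$. These have a unique formal solution $(r,\sigma)=\sum_{j\ge1}\e^j(r_j,\sigma_j)(s,y)$. Indeed, at order $j$ the equation for $r'$ determines $\sigma_j$ from the terms of lower order, and the equation for $\sigma'$ then determines $r_j$. The antipodal map permutes the unparametrized orbits, so by uniqueness the formal solution is symmetric. By Borel's lemma and averaging, it is the Taylor series at $\e=0$ of a smooth symmetric family of graphs $(r^*,\sigma^*)(s,y,\e)$.

\emph{True solutions.} Put $\nu=\sqrt\e$ and $\zeta=(r-r^*,(\sigma-\sigma^*)/\nu)$. The last two equations become $\nu\zeta'=G(s,y,\zeta,\nu)$, where $G$ is smooth up to $\nu=0$, the function $G(s,y,0,\nu)$ is flat at $\nu=0$, and
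\[
\del_\zeta G(s,y,0,0)=J=\begin{pmatrix}0&A_1\\-A_3&0\end{pmatrix},
\]
with the entries evaluated at $r=\sigma=0$. The matrix $J$ is skew for the positive definite form $Q(\zeta)=A_3\zeta_1^2+A_1\zeta_2^2$.

Consider the solutions with $y(0)=y_0$ and $\zeta(0)=0$, where $s$ and the first component of $y_0$ range over small fixed compact intervals around $0$. We write $O(\nu^\infty)$ for a quantity which is $O(\nu^m)$ for every $m$. As long as $|\zeta|\le\nu$, we have
\[
\zeta'=\nu^{-1}J\zeta+O(|\zeta|)+O(\nu^\infty),\qquad\text{and so}\qquad Q(\zeta)'=O(Q(\zeta))+O(\nu^\infty).
\]
By Gronwall's inequality, the condition $|\zeta|\le\nu$ persists and $\zeta=O(\nu^\infty)$. Let $y^*$ solve $y'=A_0(s,y,r^*,\sigma^*)$ with $y^*(0)=y_0$. Then $y^*$ is smooth in $(s,y_0,\e)$, and Gronwall's inequality also gives $y-y^*=O(\nu^\infty)$.

\emph{Smoothness at $\e=0$.} Along these solutions, $\del_yG=O(\nu^\infty)$ and $\del_\zeta G=J+O(\nu)$. So the linearized system reads
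\[
\delta y'=O(|\delta y|+|\delta\zeta|),\qquad \delta\zeta'=\nu^{-1}J\,\delta\zeta+O(|\delta y|+|\delta\zeta|).
\]
The logarithmic derivative of $|\delta y|^2+Q(\delta\zeta)$ is therefore bounded, and the propagator of this system is bounded uniformly in $\nu$. Each derivative of $(y,\zeta)$ with respect to $(y_0,\nu)$ solves this system with a forcing term. That term is a polynomial, with bounded coefficients, in $1/\nu$ and in the derivatives of lower order. By induction and Duhamel's formula, each such derivative is bounded by a power of $1/\nu$. The equations give the same for derivatives involving $s$.

Now let $w$ be a component of $\zeta$ or of $y-y^*$. On a segment of length $\ell$ in any coordinate direction, $|\del w|\le2\ell^{-1}\sup|w|+\ell\sup|\del^2w|$. Taking for $\ell$ a high power of $\nu$, we get $\del w=O(\nu^\infty)$, and inductively the same holds for all derivatives of $w$. Hence $w$ extends by zero to a smooth function which is flat at $\nu=0$, and so $w$ is smooth in $\e$.

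Thus $(s,y,r,\sigma)$ is a smooth function of $(s,y_0,\e)$ up to $\e=0$, where it parametrizes a neighborhood of the circle in $B$. Over a small neighborhood of $z$, its image is a deformation of $B$ which consists of pieces of orbits. It is symmetric because the set $\{s=0,\ \zeta=0\}$ of initial conditions is symmetric.
\end{proof}

\subsection{Interpolation by linear functions}

\begin{lemma}\label{lem:linear}
Let $\cB$ be a symmetric deformation over an open set $U$ which contains no point of $Z$ and no critical point of $f$. Let $\phi$ be a smooth function on the cone over $\cB$ which is odd and homogeneous of degree one. After shrinking, there is a smooth family $\ell_\e$ of fiberwise linear functions such that $\ell_\e=\phi$ on $B_\e$.
\end{lemma}

\begin{proof}
By a partition of unity on $M$, it suffices to work over a neighborhood of a point $(q_0,0)\in U\times[0,\e_0)$. We extend all data smoothly to negative $\e$. Choose linear coordinates $(g,\eta_1,\eta_2)$ on the fibers with $a_{q_0}(0,0,1)\ne0$. Then $\eta_1\ne0$ on $\cB$ near this fiber, and $\phi/\eta_1$ and $w=\eta_2/\eta_1$ are smooth functions on the $4$-manifold $Y=\cB/\pm1$. We need to write $\phi/\eta_1=\beta_0+\beta_1w$, where the $\beta_i$ are functions of $(q,\e)$.

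The fiber of the proper map $\pi:Y\to U\times\R$ over $(q_0,0)$ is the set of real roots of the quadratic polynomial $P(w)=a_{q_0}(0,1,w)$. Since $(g,a)$ cuts out $B$ transversally, the local algebra of $\pi$ at a root is the ring of germs of functions of $w$ modulo $P$.

If $P$ has no real root, there is nothing to prove. If it has two simple roots, then $\pi$ is a local diffeomorphism at both, and we interpolate linearly in $w$. If it has a double root, then $1$ and $w$ span the local algebra. Malgrange's preparation theorem \cite[Chapter IV]{GG} states that germs which span the local algebra of a smooth map generate the ring of germs on the source, as a module over the ring of germs on the target. This gives $\beta_0$ and $\beta_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:riem} for $n=3$}
Around each point of $Z$ choose concentric balls $U_1\Subset\dots\Subset U_6$ such that Lemma~\ref{lem:local} gives a deformation $B_\e^{\rm in}$ over $U_6$. We take the balls $U_6$ pairwise disjoint and away from the charts~\eqref{eq:chart}, and we use the same letters for their unions over $Z$.

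The function $g$ vanishes on $B_0^{\rm in}$, so $-g/\e$ is smooth on this deformation. By Lemma~\ref{lem:linear} and a cut-off, there is a smooth family $y_\e$ of linear functions over $M\setminus\overline U_1$, which vanishes outside $U_5$, such that
\[
w_\e=g+\e y_\e
\]
vanishes on $B_\e^{\rm in}$ over $U_4\setminus\overline U_1$. Set
\[
E'_\e=H_\e^0-\frac{w_\e^2}{2\e}=E-gy_\e-\frac\e2y_\e^2,\qquad a_\e=\{w_\e,E'_\e\}=\{w_\e,H^0_\e\}.
\]
These functions are quadratic and smooth up to $\e=0$, and $a_0=a-g\,\tX y_0$. So, after shrinking, $B_\e^{\rm out}=\{w_\e=a_\e=0\}$ is a symmetric deformation of $B$.

Over $U_4\setminus\overline U_1$, the function $w_\e$ vanishes on $B_\e^{\rm in}$. Its derivative $-a_\e$ along the flow of $H^0_\e$ vanishes there too. Hence $B_\e^{\rm in}\subset B_\e^{\rm out}$. As both are graphs over $B$, they coincide over $U_3\setminus\overline U_2$ for small $\e$. We let $B_\e$ be the deformation over $M$ which equals $B_\e^{\rm in}$ over $U_3$ and $B_\e^{\rm out}$ over $M\setminus\overline U_2$.

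On $B_\e^{\rm out}$, consider the odd function of degree one
\[
\phi=-\frac{\{E'_\e,a_\e\}}{\{w_\e,a_\e\}} .
\]
It is smooth for small $\e$, since the denominator equals $b$ at $\e=0$. On $B_\e^{\rm out}$ the numerator equals $\{H_\e^0,a_\e\}$. So $\phi$ vanishes over $U_3\setminus\overline U_2$, where $B_\e$ is already invariant. It also vanishes near the critical points, where the numerator is $c=0$. By Lemma~\ref{lem:linear} and a partition of unity, there is a smooth family $k_\e$ of linear functions on $T^*M$, which vanishes over a neighborhood of $\overline U_2$, and which equals $\phi$ on $B_\e$ over $M\setminus\overline U_2$. Define
\[
H_\e=E+w_\e k_\e+\frac{g^2}{2\e}.
\]
This function is quadratic. It is positive definite for small $\e$, because $E+gk_0$ is positive on $\ker g$.

Near $\overline U_2$ we have $H_\e=H^0_\e$, so $B_\e$ is invariant there. Elsewhere $H_\e=E'_\e+w_\e k_\e+w_\e^2/2\e$, and on $B_\e$ we get
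\[
\{H_\e,w_\e\}=-a_\e=0,\qquad \{H_\e,a_\e\}=\{E'_\e,a_\e\}+k_\e\{w_\e,a_\e\}=0 .
\]
Hence the geodesic flow of $H_\e$ is everywhere tangent to $B_\e$.

Finally, use $(u,g)/N$ as normal coordinates on a tubular neighborhood of $B$, so that $B_\e$ is the graph of a smooth family of maps $\gamma_\e:B\to\R^2$ with $\gamma_0=0$. Let $(u_\e,g_\e)=(u,g)-N\chi\gamma_\e$, where $\chi$ is supported in the tubular neighborhood and equals $1$ near $B$. For small $\e$, the zero set of $(u_\e,g_\e)$ is $B_\e$. By Lemma~\ref{lem:rotation}, the geodesic flow of $H_\e$ is adapted to the open book defined by $u_\e-ig_\e$. By Lemma~\ref{lem:isotopy}, this open book is isotopic to $\ob(u)$. \qed

\section{Two obstructions in higher dimensions}\label{sec:obstr}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}\,{\rm(a)}]
Suppose that the flow of a Riemannian metric $H$ is adapted to $\ob(u)$, whose binding we call $B$. In this proof we set $a=\tX H$, $b=\tX a$ and $c=\{H,a\}$, and we restrict these functions to $\{g=0\}$. Over a regular point $q$, this set is a plane $D_q$.

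On $C\setminus B$ the derivative of $\arg(u-ig)$ equals $a/u$, and $a=0$ on $B$. So $a$ is a smooth positive multiple of $u$ on $C$. It follows that $b>0$ on $B$. Thus $a$ vanishes at most once along an orbit of $\tX$ in $\{g=0\}$, and there it passes from negative to positive. Since $B$ is invariant, we also have $c=0$ on $B$, and hence $c=O(|a|)$ on unit covectors in $C$.

\emph{A line field on a Heegaard surface.} By \cite{Sm}, $X$ is gradient-like for a self-indexing Morse function. Its middle level $\Sigma$ is a Heegaard surface transverse to $X$, so $\chi(\Sigma)<0$. The stable and unstable manifolds through a point $x\in\Sigma$ have dimension at least two. The flow identifies $D_{\varphi_t(x)}$ with $D_x\cong T_x^*\Sigma$, and $a$ gives a family $a_t$ of quadratic forms on this plane.

Some $a_t$ takes a positive value. Otherwise all forward orbits starting in $D_x$ would be bounded, and by Lemma~\ref{lem:bounded} the stable manifold through $x$ would have dimension one. Similarly, some $a_t$ takes a negative value. Hence the times at which $a_t$ is indefinite form an open interval $I_x$, which is empty exactly when some $a_t$ is zero.

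Let $\Delta\subset\Sigma$ be the closed set where $I_x$ is empty. On $\Sigma\setminus\Delta$, choose $t(x)\in I_x$ smoothly and take the bisector of the positive cone of $a_{t(x)}$. This is a line field, and its homotopy class does not depend on the choices. We have $\Delta\ne\Sigma$. Indeed, $\Sigma$ meets the stable manifold of a critical point of index two. A covector conormal to this manifold tends to zero in the future, so $u<0$ along its whole orbit, and no $a_t$ is zero.

\emph{The singularities have positive index.} Let $x_0\in\Delta$, and let $q_0$ be the point of its orbit where $a$ vanishes on $D$. Near $q_0$ the form $b$ is positive definite on $D$. So there is a real-linear fiber coordinate $\zeta:D\to\C$ with
\[
b=|\zeta|^2,\qquad a=h|\zeta|^2+\re(\psi\zeta^2),
\]
where $h$ and $\psi$ are real and complex functions near $q_0$. The relation $\tX a=b$ shows that $Xh-1$ and $X\psi$ are $O(|h|+|\psi|)$. Thus $T=\{h=0\}$ is a surface transverse to $X$. The flow identifies it with a neighborhood of $x_0$, in which $\Delta$ corresponds to $\{\psi=0\}$. Up to homotopy, our line field is given on $T$ by $\psi\zeta^2>0$.

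Write the velocity of the geodesic with initial covector $p\in D$ as $v=\zeta W+\bar\zeta\,\overline W$, where $W$ is a complex vector field. On $T$, for $|\zeta|=1$, we have
\[
c=dh(v)+\re\big(d\psi(v)\,\zeta^2\big)+O(|\psi|).
\]
Since $c=O(|\psi|)$, the Fourier coefficient of $\zeta^3$ gives $W\psi=O(|\psi|)$. As $X\psi=O(|\psi|)$, this remains true after projecting $W$ onto $T$ along $X$.

The projected velocity is the identification of covectors and vectors on $T$ given by the positive definite form $H|_D$. Give $T$ the complex structure for which it is complex linear in $\zeta$. Then $W$ has type $(1,0)$, and so $\bar\del\bar\psi=O(|\psi|)$. By the Carleman similarity principle \cite[Section 2.3]{MS}, near $q_0$ the function $\bar\psi$ is the product of a holomorphic function and a continuous nonvanishing function.

So each point of $\Delta$ is isolated or interior. The interior of $\Delta$ is then open and closed, and hence it is empty. At a point of $\Delta$, the index of the line field is half the winding number of $\bar\psi$, which is positive. The Poincar\'e--Hopf theorem gives $\chi(\Sigma)\ge0$, a contradiction.
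\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}\,{\rm(b)}]
Suppose that an Anosov geodesic flow is adapted to the open book defined by $\Phi$. Let $\alpha$ be the contact form and $R$ its Reeb field. The binding $B$ is not empty, since otherwise a page would be a closed exact symplectic manifold. The flow on $B$ preserves the volume form $\alpha\wedge d\alpha^{n-2}$, so it is chain recurrent.

The symplectic normal bundle $\mathcal N\subset\xi$ of $B$ is an invariant plane bundle in which no nonzero vector has a bounded orbit. Over a compact chain recurrent base, such a bundle splits continuously into a stable and an unstable subbundle \cite{Se}. Both are line bundles, because the flow preserves area on $\mathcal N$.

Let $\vartheta:B\to\R/\pi\mathbb Z$ be the argument of the image of the stable line under $d\Phi$. The positive lower bound on the derivative of $\arg\Phi$ passes to the linearized flow on $\mathcal N$. So $\vartheta$ increases along the orbits at a uniformly positive rate. If $\vartheta'$ is a smooth uniform approximation of $\vartheta$, then $d\vartheta'$ has positive integral on all orbit segments of some fixed large length. Averaging over $B$ gives
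\[
0<\int_Bd\vartheta'(R)\,\alpha\wedge d\alpha^{n-2}=\int_Bd\vartheta'\wedge d\alpha^{n-2}.
\]
For $n\ge3$ the last integral vanishes by Stokes' theorem, a contradiction.
\end{proof}

\end{document}
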